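\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Spatial ideals on the Tsirelson and Schreier spaces]{Spatial ideals
of operators on the Tsirelson and Schreier spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be Tsirelson's space or a Schreier space of finite order. Beanland,
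Kania and Laustsen proved that between any two nested closed ideals of $\B(X)$
generated by basis projections there are continuum many uncountable chains of
such ideals, and that $\B(X)$ has at least continuum many maximal ideals.

We give a short proof of their theorem, working from the definitions of the
norms. It rests on one topological fact: for an infinite set $N\subseteq\N$,
the sets $L$ such that the basis projection $P_N$ lies in the ideal generated by
$P_L$ form an $F_\sigma$ subset of the Cantor space. The argument also shows
that $\B(X)$ has exactly $2^{\cc}$ maximal ideals.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\noindent
Throughout, $X$ is either Tsirelson's space $T$ or the Schreier space
$X[\Sc_n]$ of some order $n\in\N$, over the real or complex scalars. The unit
vectors $(e_l)$ form a $1$-unconditional basis of $X$, so every set
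$N\subseteq\N$ determines a coordinate projection $P_N$ in the algebra $\B(X)$
of bounded operators. Following~\cite{BKL}, we call the closed two-sided ideal
generated by $P_N$, where $N\ne\emptyset$, a \emph{spatial ideal}. The ideal
$\K(X)$ of compact operators and $\B(X)$ itself are spatial; all other spatial
ideals are called \emph{non-trivial}. Our aim is to give a simple proof of the
main theorem of Beanland, Kania and Laustsen \cite[Theorem~1.1]{BKL}.

\begin{theorem}\label{main}
Let $X=T$, or $X=X[\Sc_n]$ for some $n\in\N$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Non-trivial spatial ideals of $\B(X)$ exist, and none of them is minimal
or maximal among the non-trivial spatial ideals.
\item Given spatial ideals $\I\subsetneqq\J$, there are a set $\Delta$ of
cardinality $\cc$ and uncountable chains $\Gamma_A$ $(A\in\Delta)$ of spatial
ideals such that:
\begin{itemize}
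\item every member of $\Gamma_A$ lies strictly between $\I$ and $\J$;
\item $\bigcup\Gamma_A$ is a closed ideal which is not spatial;
\item $\overline{\mathscr{L}+\mathscr{M}}=\J$ for $\mathscr{L}\in\Gamma_A$ and
$\mathscr{M}\in\Gamma_{A'}$ with $A\ne A'$.
\end{itemize}
\item $\B(X)$ has at least $\cc$ maximal ideals. In fact it has exactly
$2^{\cc}$.
\end{enumerate}
\end{theorem}

The exact count in (iii) is not stated in~\cite{BKL}. All three parts will be
read off from the following embedding of $\mathscr{P}(\N)$, modulo the finite
sets, into an arbitrary interval of spatial ideals.

\begin{theorem}\label{embed}
Let $X$ be as above, and let $\I\subsetneqq\J$ be spatial ideals of $\B(X)$.
There are spatial ideals $\I_D$ $(D\subseteq\N)$ with $\I_\emptyset=\I$ and
$\I_\N=\J$ such that, for all $D,E\subseteq\N$,
\[ \overline{\I_D+\I_E}=\I_{D\cup E},\qquad\text{and}\qquad
\I_D\subseteq\I_E\iff D\setminus E\text{ is finite}. \]
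\end{theorem}

Section~\ref{prelim} reduces both theorems to a single statement,
Lemma~\ref{key}. That lemma is proved for Tsirelson's space in
Section~\ref{tsirelson} and for the Schreier spaces in Section~\ref{schreier},
and Section~\ref{questions} records two questions. Apart from textbook
material, we quote only two facts: $T$ is reflexive~\cite{FJ,CS}, and the unit
vector basis of $X[\Sc_n]$ is shrinking~\cite{AA}. We end this introduction by
describing earlier work and the ideas that we take from it.\medskip

The proof in~\cite{BKL} first decides, by means of a numerical index, when two
spatial ideals coincide. For $T$ this uses the isomorphic classification of the
spans of subsequences of the basis \cite[Corollary~VII.b.3]{CS} and a criterion
of Casazza, Johnson and Tzafriri~\cite{CJT}. For $X[\Sc_n]$ it uses the
classification of Gasparis and Leung~\cite{GL}, together with a proof that each
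such span is isomorphic to its square. Two recursive constructions are then
carried out with each index, and Zorn's lemma produces the chains. Laustsen and
Smith~\cite{LS} have adapted this scheme to the Baernstein spaces and the
$p$-convexified Schreier spaces. It is also known that $\B(X)$ has $2^{\cc}$
closed ideals, by work of Johnson for $T$ (see~\cite{ChS}) and of Manoussakis
and Pelczar-Barwacz~\cite{MP} for $X[\Sc_n]$.

Our proof needs no index, no classification theorem and no isomorphisms with
squares. In their place we pass to a limit in a sequence of factorizations of
$P_N$ and check that the part which escapes to infinity is compact. From
\cite{BKL} we keep the use of unions of finite blocks indexed by an almost
disjoint family; indeed, Theorem~\ref{embed} can also be extracted from
\cite[Lemma~2.8]{BKL}. Our way of choosing the blocks is the classical argument
by which a meagre filter yields a partition of $\N$ into intervals (see
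Talagrand~\cite{Ta}). It appears in Banach space theory in the work on tightness
of Ferenczi and Rosendal~\cite{FR} and Ferenczi and Godefroy~\cite{FG}.

The estimates have precedents too. Inequality~\eqref{dualmax} is a known
consequence of the theorem of Casazza and Odell~\cite{CO} that $T$ coincides
with its modified version. We prove it directly, using the regrouping of
admissible families familiar from that subject (compare \cite{Be,Ma}).
Lemma~\ref{escape} is an elementary substitute for the Dunford--Pettis property
of $L_1$. The idea of finding large matrix entries of operators on $X[\Sc_n]$ by
repeated averaging, on which Section~\ref{schreier} is based, is due to Gasparis
and Leung~\cite{GL}.

\section{Preliminaries, and the reduction of
Theorem~\ref{main} to a key lemma}\label{prelim}
\noindent
Intervals are intervals of $\N$, and $E<F$ means that $\max E<\min F$. We give
$\mathscr{P}(\N)$ the product topology of $\{0,1\}^\N$. Thus $L_i\to L$ when,
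for each $m$, the sets $L_i$ eventually agree with $L$ on $[1,m]$.

Elements of $X$ and $X^*$ are regarded as scalar sequences, and moduli, maxima,
products and inequalities are taken coordinatewise. Both norms are
\emph{lattice norms}: $|x|\le|y|$ implies $\|x\|\le\|y\|$. For scalars
$c_1,\dots,c_r$, each $c_q$ is the average of
$\varepsilon_q\sum_p\varepsilon_pc_p$ over all signs $\varepsilon_p=\pm1$. Hence
$\max_p|c_p|$ is at most the average of $|\sum_p\varepsilon_pc_p|$, and every
lattice norm satisfies
\begin{equation}\label{signs}
\Bigl\|\max_{p\le r}|y_p|\Bigr\|\le
\max_{\varepsilon_p=\pm1}\Bigl\|\sum_{p\le r}\varepsilon_py_p\Bigr\|.
\end{equation}
In particular we have the usual diagonal estimate (compare
\cite[Proposition~1.c.8]{LT}): if $V\in\B(X)$ and $x_1,\dots,x_r\in X$ have
pairwise disjoint supports, then
\begin{equation}\label{diag}
\Bigl\|\max_{p\le r}|Vx_p|\Bigr\|\le\|V\|\,\Bigl\|\sum_{p\le r}x_p\Bigr\|.
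\end{equation}

Let $\gen{P_L}$ be the algebraic ideal generated by $P_L$, consisting of the
finite sums $\sum_jU_jP_LV_j$ with $U_j,V_j\in\B(X)$. If $L\neq\emptyset$, it
contains the finite-rank operators, so its closure contains $\K(X)$. An ideal
contains $P_{L\cup L'}$ exactly when it contains both $P_L$ and $P_{L'}$. We
also recall that $P_N\in\overline{\gen{P_L}}$ implies $P_N\in\gen{P_L}$
\cite[Lemma~4.9]{LL}. Indeed, if $S\in\gen{P_L}$ and $\|P_N-S\|<1$, then
$W=I-P_N+S$ is invertible and $P_N=P_NSW^{-1}$.

For an infinite set $N\subseteq\N$, put
\[ \G(N)=\{L\subseteq\N: P_N\in\gen{P_L}\}. \]
Since $P_N$ is not compact, the preceding remarks give
\begin{equation}\label{modK}
L\in\G(N)\iff P_N\in\overline{\gen{P_L}}\iff P_N\in\gen{P_L}+\K(X).
\end{equation}

\begin{lemma}\label{key}
Let $X=T$, or $X=X[\Sc_n]$ for some $n\in\N$. For every infinite set
$N\subseteq\N$, the family $\G(N)$ is a countable union of closed subsets of
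$\mathscr{P}(\N)$.
\end{lemma}

We postpone the proof, and first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{embed}, assuming Lemma~\ref{key}]
Write $\I=\overline{\gen{P_M}}$ and $\J=\overline{\gen{P_N}}$ with
$M\ne\emptyset$. Replacing $N$ by $M\cup N$, we may assume that $M\subseteq N$.
As $P_N\notin\I$, the set $N$ is infinite and $M\cup F\notin\G(N)$ for every
finite set $F$. Write $\G(N)=\bigcup_k\mathcal{C}_k$, where
$\mathcal{C}_1\subseteq\mathcal{C}_2\subseteq\cdots$ are closed.

Set $a_1=0$, and suppose that $a_k$ has been chosen. The finitely many sets
$M\cup F$ with $F\subseteq[1,a_k]$ lie outside the closed set $\mathcal{C}_k$.
We can therefore choose $a_{k+1}>a_k$ such that no member of $\mathcal{C}_k$
agrees with any of them on $[1,a_{k+1}]$. For $D\subseteq\N$, define
\[ L_D=M\cup\bigcup_{k\in D}\bigl(N\cap(a_k,a_{k+1}]\bigr)
\qquad\text{and}\qquad\I_D=\overline{\gen{P_{L_D}}}. \]
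Then $\I_\emptyset=\I$, $\I_\N=\J$ and $\overline{\I_D+\I_E}=\I_{D\cup E}$. If
$D\setminus E$ is finite, then so is $L_D\setminus L_E$, and
$\I_D\subseteq\I_E$.

Conversely, suppose that $\I_D\subseteq\I_E$, and put $H=E\cup(\N\setminus D)$.
Then $\I_D\subseteq\I_H$, so $\I_H=\I_{D\cup H}=\J$. By~\eqref{modK},
$L_H\in\mathcal{C}_k$ for all large $k$. On the other hand, if $k\notin H$, then
$L_H$ agrees with $M\cup(L_H\cap[1,a_k])$ on $[1,a_{k+1}]$, so
$L_H\notin\mathcal{C}_k$. Hence $\N\setminus H=D\setminus E$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i). In Theorem~\ref{embed}, $\I\subsetneqq\I_D\subsetneqq\J$ whenever $D$ is
infinite and co-infinite. So there is a spatial ideal strictly between $\K(X)$
and $\B(X)$, and there is one strictly between any non-trivial spatial ideal and
each of these two.

(ii). Take $(\I_D)$ as in Theorem~\ref{embed}, and let $\Delta$ be a family of
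$\cc$ infinite subsets of $\N$ with pairwise finite intersections. For
$A\in\Delta$, choose infinite sets $A_\alpha\subseteq A$ $(\alpha<\omega_1)$
such that $A_\beta\setminus A_\alpha$ is finite and $A_\alpha\setminus A_\beta$
is infinite whenever $\alpha<\beta$. (At stage $\beta$, diagonalize to get an
infinite subset of $A$ which is almost contained in each of the countably many
earlier sets, and keep every second element of it.) Put
\[ \Gamma_A=\{\I_{\N\setminus A_\alpha}:\alpha<\omega_1\}. \]
This is a strictly increasing chain of type $\omega_1$. Its members lie strictly
between $\I$ and $\J$ because each $A_\alpha$ is infinite and co-infinite. Every
countable subset of the ideal $\bigcup\Gamma_A$ is contained in one member of
the chain, so this ideal is closed. It is not spatial, since a member of
$\Gamma_A$ containing a generator would be the largest member. Finally, for
$A\ne A'$ the set $(\N\setminus A_\alpha)\cup(\N\setminus A'_\beta)$ is
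cofinite, which gives the third property.

(iii). Apply Theorem~\ref{embed} to $\K(X)\subsetneqq\B(X)$. For a free
ultrafilter $\mathcal{U}$ on $\N$, the set $\bigcup_{D\notin\mathcal{U}}\I_D$ is
a directed union of proper ideals of a unital algebra, so it lies in a maximal
ideal $\mathscr{M}_{\mathcal{U}}$. Maximal ideals are closed, so none of them
contains both $\I_D$ and $\I_{\N\setminus D}$. Hence distinct ultrafilters give
distinct maximal ideals. There are $2^{\cc}$ free ultrafilters on $\N$, and
$\B(X)$ has only $2^{\cc}$ subsets because $X$ is separable.
\end{proof}

\section{Tsirelson's space}\label{tsirelson}
\noindent
In this section we write $Ex$ for $P_Ex$, and $Q_m$ for $P_{[m,\infty)}$. A
family $E_1<\dots<E_d$ of non-empty finite sets is \emph{admissible} if
$d\le\min E_1$. The space $T$ is the completion of $c_{00}$ under the norm
satisfying
\begin{equation}\label{Tnorm}
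\|x\|=\max\Bigl\{\|x\|_\infty,\ \tfrac12\max\sum_{i=1}^d\|E_ix\|\Bigr\},
\end{equation}
the inner maximum being over all admissible families; see~\cite{FJ,CS}. For
$x\in c_{00}$, let $\nu_r(x)$ be the maximum of $\sum_i\|E_ix\|$ over all
families of at most $r$ successive non-empty finite sets. By~\eqref{Tnorm},
\begin{equation}\label{tail}
\nu_r(x)\le2\|x\|\qquad\text{if }\supp x\subseteq[r,\infty).
\end{equation}

\begin{lemma}\label{disjoint}
If $x_1,\dots,x_r\in c_{00}$ have pairwise disjoint supports, then
\[ \sum_{p\le r}\|x_p\|\le\nu_{5^{r-1}}\Bigl(\sum_{p\le r}x_p\Bigr). \]
\end{lemma}

\begin{proof}
We first treat two non-zero vectors $x,y$, by induction on the size of the
support of $z=x+y$. If $\|x\|=|x(l)|$ for some $l$, then $y(l)=0$, and splitting
$z$ into its parts before, at and after $l$ gives $\|x\|+\|y\|\le\nu_3(z)$. The
same applies to $y$. We may therefore assume that
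\[ \|x\|=\tfrac12\sum_i\|E_ix\|\qquad\text{and}\qquad
\|y\|=\tfrac12\sum_j\|F_jy\| \]
for admissible families with $\min E_1\le\min F_1=:m$. Each family has at most
$m$ members. Partition $[m,\infty)$ into the intervals $G$ whose left endpoints
are those of the numbers $\min E_i$ and $\min F_j$ that are at least $m$. There
are at most $2m$ such intervals, and each meets at most one $E_i$ and at most
one $F_j$. With $B_0=[1,m)$, the triangle inequality and~\eqref{Tnorm} for
$B_0x$ give
\[ \|x\|+\|y\|\le\|B_0x\|+\tfrac12\sum_G\bigl(\|Gx\|+\|Gy\|\bigr). \]
No $G$ contains $\supp z$, for then the right-hand side would be half of the
left. So $\|Gx\|+\|Gy\|\le\nu_5(Gz)$ for every $G$, by induction. We obtain at
most $10m$ successive non-empty finite sets $H\subseteq[m,\infty)$ such that
\[ \|x\|+\|y\|\le\|B_0z\|+\tfrac12\sum_H\|Hz\|. \]
Divide these sets into at most four batches: the first $m$, the next $2m$, the
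next $4m$, and the rest. The batches start no earlier than $m$, $2m$, $4m$ and
$8m$ respectively, so each is admissible. If $B_1,\dots,B_4$ are their unions,
then~\eqref{Tnorm} gives $\|x\|+\|y\|\le\sum_{i=0}^4\|B_iz\|\le\nu_5(z)$.

Now induct on $r$, and put $u=x_1+\dots+x_{r-1}$. There are at most $5^{r-2}$
successive sets $E$ with $\sum_{p<r}\|x_p\|\le\sum_E\|Eu\|$, and we may enlarge
them to successive intervals covering $\supp x_r$. Then
\[ \sum_{p\le r}\|x_p\|\le\sum_E\bigl(\|Eu\|+\|Ex_r\|\bigr)
\le\sum_E\nu_5\bigl(E(u+x_r)\bigr)\le\nu_{5^{r-1}}(u+x_r). \qedhere \]
\end{proof}

We shall use the dual form of this lemma: if $g_1,\dots,g_r\in T^*$ are
supported in $[5^r,\infty)$, then
\begin{equation}\label{dualmax}
\Bigl\|\max_{p\le r}|g_p|\Bigr\|\le2\max_{p\le r}\|g_p\|.
\end{equation}
To see this, split a vector $x\in c_{00}$ supported in $[5^r,\infty)$ into
disjoint pieces $x_p$ such that $|g_p|=\max_q|g_q|$ on $\supp x_p$. Then
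$\langle|x|,\max_p|g_p|\rangle\le\max_p\|g_p\|\sum_p\|x_p\|$, and
$\sum_p\|x_p\|\le2\|x\|$ by Lemma~\ref{disjoint} and~\eqref{tail}.

\begin{lemma}\label{escape}
Fix $k\in\N$, and let $\mathscr{A}_m$ be the closure in the weak operator
topology of the set of operators $\sum_{j=1}^kU_jQ_mV_j$, where
$U_j,V_j\in\B(T)$ have norm at most $k$. Then every
$R\in\bigcap_m\mathscr{A}_m$ is compact.
\end{lemma}

\begin{proof}
Suppose that $R$ is not compact. Since $R-Q_mRQ_m$ has finite rank, there is
$\delta>0$ such that $\|Q_mRQ_m\|>\delta$ for all $m$. Fix $s\in\N$, and choose
normalized block sequences $(x_p)$ in $T$ and $(f_p)$ in $T^*$, supported in
$[s,\infty)$, with $|\langle Rx_p,f_p\rangle|>\delta$. By~\eqref{tail},
\begin{equation}\label{fsum}
\Bigl\|\sum_{p\in E}\pm f_p\Bigr\|\le2\qquad\text{whenever }|E|\le s.
\end{equation}
As $T$ is reflexive, $(x_p)$ is weakly null, so some convex combination
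satisfies $\|\sum_{p\le r}\alpha_px_p\|\le1/s$. Put $m=5^{3^r}$. We claim that
\begin{equation}\label{claim}
\sum_{p\le r}\alpha_p\,|\langle UQ_mVx_p,f_p\rangle|\le\frac{16}{s}
\qquad\text{whenever }\|U\|,\|V\|\le1.
\end{equation}

Let $y_p=\alpha_pVx_p$ and $g_p=(UQ_m)^*f_p$, and define
\[ h=\max\Bigl\{\sum_{p\in E}|g_p|:E\subseteq[1,r],\ |E|\le s\Bigr\}. \]
Real or complex scalars satisfy $\sum|c_p|\le2\max_\pm|\sum\pm c_p|$. So $h$ is
at most twice the maximum of the moduli of the functionals
$\sum_{p\in E}\pm g_p$ with $E\subseteq[1,r]$ and $|E|\le s$. There are at most
$3^r$ of these, they are supported in $[m,\infty)$, and they have norm at most
$2$ by~\eqref{fsum}. Thus $\|h\|\le8$ by~\eqref{dualmax}. At each coordinate,
the $s$ largest of the numbers $|g_p|$ (all of them, if $r\le s$) add up to $h$,
and any other is at most $h/s$. Therefore
\[ \sum_{p\le r}|g_p|\,|y_p|\le
h\cdot\Bigl(\max_{p\le r}|y_p|+\frac1s\sum_{p\le r}|y_p|\Bigr). \]
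The vector in parentheses has norm at most $2/s$, by~\eqref{diag} and because
$\sum_p\|y_p\|\le1$. Summing over the coordinates proves~\eqref{claim}.

It follows that $\sum_{p\le r}\alpha_p|\langle Sx_p,f_p\rangle|\le16k^3/s$ for
every $S\in\mathscr{A}_m$. Taking $S=R$ gives $\delta\le16k^3/s$, which is false
for large $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key} for $X=T$]
Let $\F_k$ be the family of sets $L$ such that $P_N=\sum_{j=1}^kU_jP_LV_j$ for
some operators $U_j,V_j$ of norm at most $k$. Then $\G(N)=\bigcup_k\F_k$, so it
suffices to show that $\overline{\F_k}\subseteq\G(N)$.

Let $L_i\to L$, where $P_N=\sum_{j=1}^kU_{ij}P_{L_i}V_{ij}$ and
$\|U_{ij}\|,\|V_{ij}\|\le k$. Since $T$ is separable and reflexive, we may pass
to a subsequence such that $U_{ij}\to U_j$ and $V_{ij}\to V_j$ in the weak
operator topology for each $j$. Fix $m$. For large $i$, the sets $L_i$ and $L$
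agree on $[1,m)$, so
\[ P_N-\sum_{j=1}^kU_{ij}P_{L\cap[1,m)}V_{ij}
=\sum_{j=1}^k(U_{ij}P_{L_i})Q_mV_{ij}\in\mathscr{A}_m. \]
Because $P_{L\cap[1,m)}$ has finite rank, the left-hand side converges in the
weak operator topology to $R_m=P_N-\sum_jU_jP_{L\cap[1,m)}V_j$. Hence
$R_m\in\mathscr{A}_m$. The sets $\mathscr{A}_m$ decrease, and $R_m$ converges
strongly to $R=P_N-\sum_jU_jP_LV_j$, so $R\in\bigcap_m\mathscr{A}_m$. By
Lemma~\ref{escape}, $R$ is compact, and $L\in\G(N)$ by~\eqref{modK}.
\end{proof}

\section{The Schreier spaces of finite order}\label{schreier}
\noindent
The family $\Sc_0$ consists of the subsets of $\N$ with at most one element. The
family $\Sc_{p+1}$ consists of $\emptyset$ and the unions $E_1\cup\dots\cup E_d$
of non-empty sets $E_1<\dots<E_d$ in $\Sc_p$ with $d\le\min E_1$. These families
increase with $p$ and are closed under taking subsets. Put
\[ \|x\|_p=\sup_{F\in\Sc_p}\sum_{l\in F}|x(l)|, \]
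so that $\|\cdot\|_0$ is the supremum norm. Fix $n\in\N$. The space $X=X[\Sc_n]$
is the completion of $c_{00}$ under $\|\cdot\|=\|\cdot\|_n$. Its basis is
shrinking~\cite{AA}, so bounded, coordinatewise null sequences in $X$ are weakly
null. The upper half of any finite set belongs to $\Sc_1$, and therefore
\begin{equation}\label{count}
\bigl|\{l:|y(l)|\ge\eta\}\bigr|\le2\|y\|/\eta\qquad(y\in X,\ \eta>0).
\end{equation}

\begin{lemma}\label{flat}
Let $U\in\B(X)$ and $0\le p\le n$. For every $\delta>0$ there is $\eta>0$ such
that $\|Uy\|_p\le\delta$ whenever $\|y\|\le1$ and $\|y\|_p\le\eta$.
\end{lemma}

\begin{proof}
We use downward induction on $p$; the case $p=n$ is the continuity of $U$.
Suppose that the statement holds for $p+1$ but fails for $p$. Then there are
$\delta>0$ and vectors $y_i$ in the unit ball of $X$, which we may take finitely
supported, such that $\|y_i\|_p\to0$ and $\|Uy_i\|_p>\delta$. The sequence
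$(y_i)$ is weakly null, so $Uy_i\to0$ coordinatewise. Given $m\in\N$, we can
therefore choose recursively terms $z_1,\dots,z_m$ of $(y_i)$ and sets
$F_1<\dots<F_m$ in $\Sc_p$, with $m\le\min F_1$, such that
\[ \sum_{l\in F_t}|(Uz_t)(l)|\ge\frac\delta2\quad(t\le m)
\qquad\text{and}\qquad
\|z_u\|_p\cdot\max\supp z_t\le\frac1m\quad(t<u\le m). \]
Since $\bigcup_tF_t\in\Sc_{p+1}$, we have $\|\max_t|Uz_t|\|_{p+1}\ge m\delta/2$.
By~\eqref{signs}, there are signs for which $z=\frac1m\sum_t\varepsilon_tz_t$
satisfies $\|Uz\|_{p+1}\ge\delta/2$.

On the other hand, let $G\in\Sc_{p+1}$ meet $\supp z$, and let $t$ be the least
index such that $G$ meets $\supp z_t$. Then $G$ is a union of at most
$\min G\le\max\supp z_t$ members of $\Sc_p$. Hence
$\sum_{l\in G}|z_u(l)|\le1/m$ for $u>t$, while
$\sum_{l\in G}|z_t(l)|\le\|z_t\|\le1$. This shows that $\|z\|_{p+1}\le2/m$. As
$\|z\|\le1$ and $m$ is arbitrary, the statement for $p+1$ is contradicted.
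\end{proof}

Say that a set $A\subseteq\N$ \emph{$k$-embeds} in $L\subseteq\N$ if there is an
injection $\psi\colon A\to L$ such that
\begin{equation}\label{equiv}
\frac1k\Bigl\|\sum_{a\in A}\alpha_ae_a\Bigr\|\le
\Bigl\|\sum_{a\in A}\alpha_ae_{\psi(a)}\Bigr\|\le
k\Bigl\|\sum_{a\in A}\alpha_ae_a\Bigr\|
\end{equation}
for all finitely supported scalar families $(\alpha_a)$.

\begin{proposition}\label{criterion}
Let $L,N\subseteq\N$. Then $P_N\in\gen{P_L}$ if and only if, for some $k\in\N$,
the set $N$ can be partitioned into $k$ possibly empty sets, each of which
$k$-embeds in $L$.
\end{proposition}

\begin{proof}
Suppose that $A$ $k$-embeds in $L$ via $\psi$. Set $Ve_a=e_{\psi(a)}$ and
$Ue_{\psi(a)}=e_a$ for $a\in A$, and let $V$ and $U$ vanish on the remaining
basis vectors. These operators are bounded by~\eqref{equiv}, and $P_A=UP_LV$.
This proves sufficiency.

Conversely, let $P_N=\sum_{j=1}^rU_jP_LV_j$, where $\|V_j\|\le1$ and
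$\|U_j\|\le C$. By Lemma~\ref{flat}, there is $\eta>0$ such that
$\|U_jy\|_0\le1/(2r)$ for all $j$ whenever $\|y\|\le1$ and $\|y\|_0\le\eta$. Put
$\theta=\eta/(4r)$.

Let $a\in N$. Since $P_Ne_a=e_a$, there is $j=j(a)$ such that $y=P_LV_je_a$
satisfies $|(U_jy)(a)|\ge1/r$. The set $B=\{b:|y(b)|\ge\eta\}$ is contained in
$L$ and has at most $2/\eta$ elements, by~\eqref{count}. Applying the choice of
$\eta$ to $y-P_By$, we obtain
\[ \frac1{2r}\le|(U_jP_By)(a)|\le\sum_{b\in B}|(U_je_b)(a)|. \]
So there is $b=\psi(a)\in B$ with
\begin{equation}\label{entries}
|(U_je_b)(a)|\ge\theta\qquad\text{and}\qquad|(V_je_a)(b)|\ge\eta\ge\theta.
\end{equation}
By~\eqref{count} applied to $U_je_b$, each pair $(j,b)$ arises from at most
$2C/\theta$ elements $a$. Hence $N$ splits into finitely many sets $A$ on each
of which $j(\cdot)$ is constant and $\psi$ is injective. For such a set,
\eqref{entries} gives the coordinatewise inequalities
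\[ \theta\Bigl|\sum_{a\in A}\alpha_ae_{\psi(a)}\Bigr|
\le\max_{a\in A}|\alpha_aV_je_a|\qquad\text{and}\qquad
\theta\Bigl|\sum_{a\in A}\alpha_ae_a\Bigr|
\le\max_{a\in A}|\alpha_aU_je_{\psi(a)}|. \]
By~\eqref{diag}, these imply~\eqref{equiv} for every
$k\ge\max\{1,C\}/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key} for {$X=X[\Sc_n]$}]
Let $\F_k$ be the family of sets $L$ for which $N$ has a partition into $k$ sets
that $k$-embed in $L$. By Proposition~\ref{criterion}, $\G(N)=\bigcup_k\F_k$, so
again it suffices to show that $\overline{\F_k}\subseteq\G(N)$.

Let $L_i\to L$ with $L_i\in\F_k$. Record the corresponding partitions and
injections as maps $c_i\colon N\to[1,k]$ and $\psi_i\colon N\to L_i$. After
passing to a subsequence, we may assume that for each $a\in N$ the value
$c_i(a)$ is eventually equal to some $c(a)$, and that $\psi_i(a)$ either tends
to infinity or is eventually equal to some $\psi(a)$, necessarily in $L$. Let
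$B$ be the set of $a\in N$ for which $\psi_i(a)\to\infty$.

Injectivity and~\eqref{equiv} involve only finitely many $a$ at a time, so each
set $c^{-1}(j)\setminus B$ $k$-embeds in $L$ via $\psi$. Thus
$P_{N\setminus B}\in\gen{P_L}$. If $F\subseteq c^{-1}(j)\cap B$ is finite, then
$\psi_i(F)\in\Sc_1$ for large $i$, and~\eqref{equiv} gives
\[ \sum_{a\in F}|\alpha_a|\le k\Bigl\|\sum_{a\in F}\alpha_ae_a\Bigr\|. \]
A weakly null basis has no subsequence equivalent to the unit vector basis of
$\ell_1$, so each set $c^{-1}(j)\cap B$ is finite. Hence $P_B$ has finite rank,
and $L\in\G(N)$ by~\eqref{modK}.
\end{proof}

\section{Two questions}\label{questions}
\noindent
The finiteness of the order $n$ is used only in Lemma~\ref{flat}. We do not know
whether Lemma~\ref{key} holds for the Schreier spaces of infinite countable
order. If it does, then Section~\ref{prelim} gives Theorem~\ref{main} for them
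as well.

Our proof also leaves open the problem, raised in~\cite{BKL}, of describing a
maximal ideal of $\B(X)$ explicitly. Can the ideals $\I_D$ be chosen so that,
for some free ultrafilter $\mathcal{U}$, only one maximal ideal contains
$\bigcup_{D\notin\mathcal{U}}\I_D$?

\end{document}
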